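\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\eul}{{\widehat X}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[SDEs with a discontinuous diffusion coefficient]{Existence,
non-existence and approximation of strong solutions of multidimensional SDEs
with a discontinuous diffusion coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study systems of stochastic differential equations (SDEs) whose drift and
diffusion coefficients may grow superlinearly and may both jump across a
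hypersurface. We prove that in every dimension $d\ge2$ a generic jump of an
elliptic, piecewise smooth diffusion coefficient destroys strong existence.
The solution is unique in law, but no method based on the driving Brownian
motion can approximate it. This happens already for
$dX_t=(1+1_{\{|X_t|>1\}})\,dW_t$, so that Nakao's theorem on scalar equations
does not extend to systems. We also identify two classes of jumps for which a
unique strong solution exists and the tamed Euler scheme converges to it, even
if the noise is degenerate: jumps of rank one, and jumps for which the noise
acting in the normal direction does not rotate along the hypersurface. For
planar elliptic equations with analytic data and a non-degenerate jump, these
two classes are shown to be the only ones.
\end{abstract}
\maketitle

\section{Introduction}

Fix $d,m\in\N$, let $W$ be an $m$-dimensional Brownian motion on a filtered
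probability space $(\Omega,\F,(\F_t)_{t\ge0},\PP)$ satisfying the usual
conditions, and consider the autonomous SDE
\begin{equation}\label{sde}
\begin{aligned}
dX_t&=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\quad t\ge0,\\
X_0&=x_0,
\end{aligned}
\end{equation}
with $x_0\in\R^d$ and Borel functions $\mu\colon\R^d\to\R^d$ and
$\sigma\colon\R^d\to\R^{d\times m}$. We ask which discontinuities of the
coefficients are compatible with the existence, the uniqueness and the
approximation of a strong solution.

Discontinuities of the drift coefficient are well understood. If $\sigma$ is
regular and elliptic, then a bounded measurable $\mu$ is admissible
\cite{Ver}, and the Euler scheme converges at essentially its classical rate
\cite{DGL}. Leobacher and Sz\"olgyenyi \cite{LS} allow for degenerate noise if
$\mu$ is piecewise Lipschitz continuous and the noise acts across the
hypersurface on which $\mu$ jumps. For scalar equations, M\"uller-Gronbach,
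Sabanis and Yaroslavtseva \cite{MGSY} combine such jumps with superlinear growth
of both coefficients. They obtain a unique strong solution and the $L_p$-error
rate $1/2$ for a tamed Euler scheme. See \cite{MGY} for a survey. In all of
these results $\sigma$ is at least locally Lipschitz continuous.

For $d=m=1$ the diffusion coefficient may jump as well. By a theorem of Nakao
\cite{Nakao}, extended by Le Gall \cite{LeGall}, pathwise uniqueness holds if
$\sigma$ has bounded variation and is bounded below by a positive constant.
The Euler scheme is studied in such a setting in \cite{NT}. The classical
counterexamples rely on a change of sign of $\sigma$, as in Tanaka's equation,
or on roughness at all scales, as in Barlow's example \cite{Barlow}.

For systems with a jump in $\sigma$, uniqueness in law is available
\cite{KK}, but little is known about strong solutions. The theory for Sobolev
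diffusion coefficients, see Krylov \cite{Krylov}, excludes jumps across a
hypersurface; see also \cite{BK} for recent work on critical discontinuities.
The results closest to ours concern a \emph{flat} interface and a
\emph{piecewise constant} $\sigma$, as in rank-based models
\cite{FIKP,IKS,Prokaj}. There the normal coordinate solves a scalar equation of
its own, and the obstruction to strong existence found in \cite{FIKP} is of
Tanaka's type: the noise in the normal direction changes its sign at the
interface. One may therefore expect that Nakao's theorem extends to piecewise
smooth, symmetric and positive definite matrices $\sigma$.

We show that this is false, and that failure is the rule. For example, for
every $d=m\ge2$ and every initial value, the equation
\begin{equation}\label{ball}
dX_t=\bigl(1+1_{\{|X_t|>1\}}\bigr)\,dW_t
\end{equation}
has no strong solution, although it has one if the unit ball is replaced by a
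half-space. Theorem~\ref{T1} gives a condition, satisfied by a generic
piecewise smooth elliptic $\sigma$, under which $X_t$ is not a function of $W$
for any $t>0$. The error of every method based on $W$ is then bounded below by
a positive constant. Note that in the known examples of arbitrarily slow
approximation \cite{JMGY} the noise is degenerate and the error still tends to
zero.

In the opposite direction, Theorem~\ref{T2} provides strong existence, pathwise
uniqueness and convergence of the tamed Euler scheme for two classes of jumps.
It allows for superlinear growth, degenerate noise and a simultaneous jump of
the drift coefficient. In the plane, the two theorems combine to a necessary
and sufficient condition, see Theorem~\ref{T3}. To our knowledge, none of these
results was known beyond the scalar and the flat, piecewise constant cases.

Informally, the mechanism behind Theorem~\ref{T1} is as follows. Consider two
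solutions driven by the same $W$ at distance $r$. While the interface lies
between them, their difference moves like a $d$-dimensional Brownian motion,
which for $d\ge2$ does not hit the origin. The question is how often this
happens. If the noise in the normal direction rotates along the interface, then
the two normal coordinates are driven by noises that differ by an angle of
order $r$. We show that this small angle forces the distance to double or to
halve before the local time on the interface has grown by more than a multiple
of $r^{1/3}$ in the mean. These amounts are summable over dyadic scales, so the
solutions can separate from distance zero. The main tools, for both theorems,
are test functions that are homogeneous of degree $1+\sqrt r$.

Some ingredients have a history. Deducing non-uniqueness from a separation
estimate that is uniform in the initial distance is in the spirit of
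\cite{Barlow}. Interpolating linearly between two solutions, as in \eqref{hH}
below, goes back to \cite{LeGall,Nakao}. Homogeneous test functions are
familiar from Brownian motion in a wedge \cite{VW}, and the passage from
pathwise uniqueness to convergence of a scheme is due to Gy\"ongy and Krylov
\cite{GK}.

Section~\ref{s2} contains the assumptions and the results. All proofs are given
in Section~\ref{s3}.

\section{Main results}\label{s2}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the Frobenius
norm. The following conditions are in force throughout.
\begin{itemize}
\item[(A1)] There is $\phi\in C^4(\R^d;\R)$ such that $\Theta=\{\phi=0\}$ is
non-empty and $\nabla\phi\ne0$ on $\Theta$.
\item[(A2)] There are locally Lipschitz continuous
$\mu_\pm\colon\R^d\to\R^d$ and $\sigma_\pm\in C^3(\R^d;\R^{d\times m})$ such
that $(\mu,\sigma)=(\mu_\pm,\sigma_\pm)$ on $\{\pm\phi>0\}$. At each point of
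$\Theta$, $(\mu,\sigma)$ equals one of these two pairs.
\item[(A3)] There is $c>0$ such that
$2\langle x,\mu(x)\rangle+\|\sigma(x)\|^2\le c\,(1+|x|^2)$ for all $x\in\R^d$.
\item[(A4)] The vectors $v_\pm=\sigma_\pm^\top\nabla\phi\in\R^m$ do not vanish
on $\Theta$.
\end{itemize}
Conditions (A3) and (A4) correspond to the coercivity and non-degeneracy
conditions in \cite{MGSY}. The results are expressed in terms of the jump of
$\sigma$ and the directions of the noise that drives $\phi(X)$,
\[
J=\sigma_+-\sigma_-,\qquad e_\pm=v_\pm/|v_\pm|.
\]

Let $\gamma_n\colon\R^d\to(0,1]$, $n\in\N$, be Borel functions that tend to $1$
locally uniformly, and put $\underline t=\lfloor nt\rfloor/n$. We consider the
scheme
\begin{equation}\label{scheme}
\eul^x_{n,t}=x+\int_0^t(\gamma_n\mu)(\eul^x_{n,\underline s})\,ds
+\int_0^t(\gamma_n\sigma)(\eul^x_{n,\underline s})\,dW_s,
\end{equation}
and write $\eul_n=\eul_n^{x_0}$. For $\gamma_n=1$ this is the Euler scheme. For
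$\gamma_n(x)=(1+n^{-1/2}|x|^\ell)^{-1}$ it is the tamed Euler scheme used in
\cite{MGSY}.

Our first result needs two further conditions.
\begin{itemize}
\item[(N1)] $\sigma_\pm\sigma_\pm^\top$ is positive definite on
$\{\pm\phi\ge0\}$.
\item[(N2)] There is a point $\xi\in\Theta$ such that $J(\xi)$ has rank $d$ and
at least one of the derivatives $De_+(\xi)$, $De_-(\xi)$ is injective on the
tangent space of $\Theta$ at $\xi$.
\end{itemize}

\begin{theorem}\label{T1}
Let $d\ge2$ and assume (A1) to (A4), (N1) and (N2). Then, for every
$x_0\in\R^d$, the SDE \eqref{sde} has a weak solution, which is unique in law,
but it has no strong solution. More precisely, every weak solution $(X,W)$
satisfies, for all $t>0$,
\begin{equation}\label{lower}
\inf_u\,\EE\bigl[\min(1,|X_t-u(W)|)\bigr]>0,
\end{equation}
where the infimum is over all Borel maps $u\colon C([0,\infty);\R^m)\to\R^d$.
The scheme $\eul_n$ converges in law to $X$, but there is no $t>0$ for which
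$\eul_{n,t}$ converges in probability.
\end{theorem}

\begin{rem}
Condition (N2) is generic if $m\ge d$. For fixed $\phi$ and $\xi$ it is an open
condition on the values and first derivatives of $\sigma_\pm$ at $\xi$. It is
also dense. Indeed, $De_+(\xi)$ maps a tangent space of dimension $d-1$ into
$v_+(\xi)^\perp$, which has dimension $m-1$, and this map can be prescribed
freely through $D\sigma_+(\xi)$. The same is true within the class of symmetric
positive definite matrices. The jump may be arbitrarily small.
\end{rem}

We turn to positive results, for which ellipticity is not needed.
\begin{itemize}
\item[(P1)] For every $\xi\in\Theta$ we have $v_+(\xi)\ne v_-(\xi)$, and the
segment joining these two vectors does not contain $0$.
\item[(P2)] Every $\xi\in\Theta$ has a neighbourhood $U$ such that
\begin{itemize}
\item[(a)] $J$ has rank one at all points of $U\cap\Theta$, or
\item[(b)] $e_+$ and $e_-$ are constant on $U\cap\Theta$.
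\end{itemize}
\end{itemize}

\begin{theorem}\label{T2}
Assume (A1) to (A4), (P1) and (P2). Then, for every $x_0\in\R^d$, pathwise
uniqueness holds for \eqref{sde}, a strong solution $X$ exists, and
\[
\sup_{s\le t}|X_s-\eul_{n,s}|\to0\quad\text{in probability for every }t>0.
\]
\end{theorem}

\begin{rem}
The condition on the segment in (P1) excludes Tanaka's equation. It holds
automatically if $\sigma_\pm$ are symmetric and positive definite. Given (P1),
condition (P2)(a) always holds if $m=1$ or $d=1$. Theorem~\ref{T2} thus covers,
in particular, systems of any dimension driven by a scalar Brownian motion.
\end{rem}

In the plane the two theorems are complementary.

\begin{theorem}\label{T3}
Let $d=2$ and assume (A1) to (A4), (N1) and (P1). Let $\phi$ and $\sigma_\pm$
be real analytic and let $\Theta$ be connected. For every $x_0\in\R^2$ the
following statements are equivalent.
\begin{itemize}
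\item[(i)] The SDE \eqref{sde} has a strong solution.
\item[(ii)] $\eul_{n,1}$ converges in probability.
\item[(iii)] $J$ has rank one on all of $\Theta$, or both $e_+$ and $e_-$ are
constant on $\Theta$.
\end{itemize}
\end{theorem}

For isotropic noise, the geometry of $\Theta$ alone decides.

\begin{cor}\label{C1}
Let $d=m\ge2$ and assume (A1) to (A3) with $\sigma_\pm=s_\pm I_d$, where
$s_\pm$ are positive functions with $s_+\ne s_-$ at every point of $\Theta$.
If $\Theta$ is flat, then the conclusions of Theorem~\ref{T2} hold. If all
principal curvatures of $\Theta$ are non-zero at some point, in particular if
$\Theta$ is compact, then the conclusions of Theorem~\ref{T1} hold. For $d=2$,
a strong solution therefore exists if and only if $\Theta$ consists of straight
lines.
\end{cor}

\begin{rem}
For $d\ge3$ there are intermediate cases, such as $1<\operatorname{rank}J<d$,
which in general are not decided by our results. We do not claim a rate of
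convergence in Theorem~\ref{T2}.
\end{rem}

\section{Proofs}\label{s3}

By a \emph{pair of solutions} we mean two solutions $X,X'$ of the equation in
\eqref{sde}, possibly with different initial values, that are defined on the
same filtered probability space and are driven by the same Brownian motion.

In Subsection~\ref{3.1} we construct pairs of solutions as limits of the
scheme. Subsection~\ref{3.2} introduces the test functions and collects
estimates for a pair near $\Theta$. The separation estimate,
Proposition~\ref{prop1}, is proved in Subsection~\ref{3.3} and leads to
Theorem~\ref{T1} in Subsection~\ref{3.4}. The stability estimate,
Proposition~\ref{prop2}, is proved in Subsection~\ref{3.5}. The remaining
results follow in Subsection~\ref{3.6}.

\subsection{Limits of the scheme}\label{3.1}

\begin{lemma}\label{limits}
Let $n_j,n_j'\to\infty$, $x_j\to x$ and $x_j'\to x'$. Then the sequence
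$(\eul^{x_j}_{n_j},\eul^{x_j'}_{n_j'},W)$ is tight in
$C([0,\infty);\R^{2d+m})$. Each of its limit points in law consists of a pair
of solutions starting at $(x,x')$ and their driving Brownian motion.
\end{lemma}

\begin{proof}
Let $\eul$ be one of the two schemes, with step size $1/n$, and let $\tau_k$ be
its exit time from $\{|x|<k\}$. Fix $t_1>0$. The coefficients are bounded
before $\tau_k$, and hence
$\EE[1_{\{t<\tau_k\}}|\eul_t-\eul_{\underline t}|]\le C_kn^{-1/2}$. Since
$0<\gamma_n\le1$, the functions $\gamma_n\mu$ and $\gamma_n\sigma$ satisfy (A3)
with the same constant. It\^o's formula and Gronwall's inequality give
\[
\EE|\eul_{t_1\wedge\tau_k}|^2\le C+C_kn^{-1/2}
\]
with $C$ independent of $k$ and $n$. So
$\limsup_j\PP(\tau_k\le t_1)\le C/k^2$. The stopped schemes are tight, and
therefore so are the schemes.

The diffusion coefficient of $\phi(\eul)$ at time $t$ is
$(\gamma_n\sigma)(\eul_{\underline t})^\top\nabla\phi(\eul_t)$. By (A4) and
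compactness, its norm is at least some $c_k>0$ if $\eps$ is small, $n$ is
large, $t<\tau_k$, $|\phi(\eul_t)|\le\eps$ and
$|\eul_t-\eul_{\underline t}|\le\eps$. By Tanaka's formula, the expected local
times of $\phi(\eul)$ at time $t_1\wedge\tau_k$ are bounded uniformly in $n$
and in the level. The occupation times formula yields
\[
\limsup_{j\to\infty}\EE\int_0^{t_1\wedge\tau_k}
1_{\{|\phi(\eul_t)|\le\eps\}}\,dt\le C_k\,\eps .
\]
Thus every limit process spends zero time in $\Theta$. The coefficients are
locally bounded, and continuous outside of $\Theta$. In a Skorokhod
representation the integrands in \eqref{scheme} therefore converge
$dt\otimes\PP$-almost everywhere, and they are bounded after localization. We
can now pass to the limit in the integrals as in \cite[Section 3]{GK}. The last
component of the limit is a Brownian motion for the filtration generated by all
three components, because the schemes are adapted.
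\end{proof}

\subsection{A pair of solutions near the interface}\label{3.2}

Fix $\xi\in\Theta$ with $v_+(\xi)\ne v_-(\xi)$. This holds in (P1), and also in
(N2), since $v_+-v_-=J^\top\nabla\phi$. Let $B$ be a small open ball centred at
$\xi$ on which $|\phi|\le1/4$. Let $X,X'$ be a pair of solutions starting in
$B$, and let $\tau_B$ be the first time at which one of them leaves $B$. All
estimates below refer to times before $\tau_B\wedge1$. The letters $c,C$ denote
positive constants that depend only on the coefficients and on $\phi$ near
$\xi$. Unless stated otherwise, they remain valid if $B$ is made smaller.

For an It\^o process $U$ we write $dU=\LL U\,dt+\DD U\,dW$. Put
\[
\delta=X-X',\quad Y=\phi(X),\quad Y'=\phi(X'),\quad N=Y-Y',\quad
V=\DD Y,\quad V'=\DD Y'.
\]
Then $|N|\le C|\delta|$, the drifts $\LL Y$ and $\LL Y'$ are bounded, and
$c\le|V|,|V'|\le C$. By Tanaka's formula and the occupation times formula,
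\begin{equation}\label{occ}
\EE\int_0^{\tau_B\wedge1}\bigl(|Y_t|^{\kappa-1}+|Y'_t|^{\kappa-1}\bigr)\,dt
<\infty\quad\text{for all }\kappa\in(0,1).
\end{equation}
Up to a $dt\otimes\PP$-null set we are therefore in one of the three cases
\[
A_+=\{Y>0,\ Y'>0\},\qquad A_-=\{Y<0,\ Y'<0\},\qquad A_0=\{YY'<0\}.
\]
By (A1) and (A2),
\begin{align}
|\LL\delta|+\|\DD\delta\|+|\LL N|+|\DD N|&\le C|\delta|
&&\text{on }A_\pm,\label{same}\\
|Y|,|Y'|\le|N|\quad\text{and}\quad|\DD N|&\ge c&&\text{on }A_0.\label{opp}
\end{align}

Our test functions are built from
\begin{equation}\label{hH}
h(y,y')=\int_0^1(\lambda y+(1-\lambda)y')^+\,d\lambda,\qquad
H(y,y')=\int_0^1|\lambda y+(1-\lambda)y'|\,d\lambda .
\end{equation}
Both functions are Lipschitz continuous, and they have a locally Lipschitz
gradient away from the origin. If $y,y'>0$ then $h=H=(y+y')/2$. If $y,y'<0$
then $h=0$ and $H=-(y+y')/2$. If $yy'<0$ then
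\begin{equation}\label{hess}
D^2H=2D^2h=\frac{2}{|y-y'|}\,(\lambda,1-\lambda)^\top(\lambda,1-\lambda),
\end{equation}
where $\lambda\in(0,1)$ solves $\lambda y+(1-\lambda)y'=0$. We also write $h$
and $H$ for the processes $h(Y,Y')$ and $H(Y,Y')$.

For a parameter $r\in(0,1/2]$ put
\[
\zeta=(N,rY),\qquad \rho=|\zeta|\le1,\qquad \Sigma=\DD\zeta\in\R^{2\times m}.
\]
The rows of $\Sigma$ are $V-V'$ and $rV$. We will use that
\begin{equation}\label{norms}
\begin{gathered}
h\le H\le|Y|+|N|\le2\rho/r,\qquad H\ge|N|/4,\\
H\le|N|\le\rho\le2|N|\quad\text{on }A_0 .
\end{gathered}
\end{equation}
With $\nu=\zeta/\rho$ and a unit vector $\nu^\perp$ orthogonal to $\nu$, we have
for $\kappa\in(0,1]$
\begin{equation}\label{rho}
\LL\rho^{1+\kappa}=(1+\kappa)\rho^\kappa\langle\nu,\LL\zeta\rangle
+\frac{1+\kappa}{2}\,\rho^{\kappa-1}
\bigl(|\Sigma^\top\nu^\perp|^2+\kappa|\Sigma^\top\nu|^2\bigr).
\end{equation}
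The next lemma justifies \eqref{rho}. It also applies to $h\rho^\kappa$,
$H^{1+\kappa}$, $\rho H$ and $(\rho H)^2$, viewed as functions of $(Y,Y')$.

\begin{lemma}\label{ito}
Let $f\in C^1(\R^2)$ be twice continuously differentiable outside of the
coordinate axes, and let $\nabla f$ be locally Lipschitz continuous outside of
the origin. Assume that $D^2f(p)=O(|p|^{\kappa-1})$ as $p\to0$ for some
$\kappa\in(0,1)$. Then It\^o's formula holds for $f(Y,Y')$ up to
$\tau_B\wedge1$, and its drift is integrable.
\end{lemma}

\begin{proof}
Let $f_\eps$ be standard mollifications of $f$. Then $f_\eps\to f$ in $C^1$ on
compact sets and $D^2f_\eps\to D^2f$ outside of the axes. On compact sets,
$\|D^2f_\eps(p)\|$ is bounded by a multiple of $|p|^{\kappa-1}$ uniformly in
$\eps$, as one sees by distinguishing $|p|\ge2\eps$ and $|p|<2\eps$. Apply
It\^o's formula to $f_\eps$ and use \eqref{occ} and dominated convergence.
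\end{proof}

\subsection{The separation estimate}\label{3.3}

In this subsection $d\ge2$ and $\xi$ is the point from (N2). Replacing $\phi$
by $-\phi$ if necessary, we assume that the condition holds for $e_+$. Define
\[
Q=(JJ^\top)^{-1/2},\qquad \Delta=Q(X)\,\delta,\qquad R=|\Delta|.
\]
For small $B$ we have $c|\delta|\le R\le C|\delta|$ and $R\le1$. We first show
that $R$ has no tendency to decrease.

\begin{lemma}\label{sub}
Let $B$ be sufficiently small and let $R_0>0$.
\begin{itemize}
\item[(i)] For every stopping time $\varsigma\le\tau_B\wedge1$ and every
$r_*\in(0,1)$,
\[
\PP\bigl(R_t\le r_*\text{ for some }t\in[\varsigma,\tau_B\wedge1]\,\big|\,
\F_\varsigma\bigr)\le\frac{C+\log(1/R_\varsigma)}{\log(1/r_*)} .
\]
In particular, $R>0$ on $[0,\tau_B\wedge1]$ almost surely.
\item[(ii)] There is a constant $C_0$ such that $e^{C_0t}R_t^{1/6}$, stopped at
$\tau_B\wedge1$, is a submartingale.
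\end{itemize}
\end{lemma}

\begin{proof}
We use the product rule and the fact that $Q$ is of class $C^3$ near $\xi$. On
$A_\pm$, \eqref{same} gives $|\LL\Delta|+\|\DD\Delta\|\le CR$. Hence
$\LL R^{1/6}\ge-CR^{1/6}$ and $\LL\log R\ge-C$ on $A_\pm$, as long as $R>0$.

On $A_0$ we have $\sigma(X)-\sigma(X')=\pm J(X)+O(R)$. Therefore
$|\LL\Delta|\le C$ and $\DD\Delta=\pm(QJ)(X)+O(R)$, and the rows of $QJ$ are
orthonormal. It follows that on $A_0$
\[
\LL R^{1/6}\ge\tfrac1{12}\bigl(d-2+\tfrac16-CR\bigr)R^{-11/6},\qquad
\LL\log R\ge\tfrac12(d-2-CR)R^{-2}.
\]
Since $d\ge2$, for small $B$ both $\LL R^{1/6}$ and $\LL(R^{1/6}+\log R)$ are
non-negative on $A_0$.

Thus $\LL(R^{1/6}+\log R)\ge-C$ in all cases. Let $\varsigma'$ be the minimum of
$\tau_B\wedge1$ and the first time after $\varsigma$ at which $R\le r_*$. Then
$\EE[\log R_{\varsigma'}\,|\,\F_\varsigma]\ge\log R_\varsigma-C$, and (i)
follows because $\log R\le0$. Part (ii) follows from
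$\LL R^{1/6}\ge-CR^{1/6}$.
\end{proof}

The next lemma is the core of the proof of Theorem~\ref{T1}. The process $h$ is
close to $Y^+$, so its expected increments measure the local time on $\Theta$.
The lemma says that little local time can accumulate while $R$ stays on one
dyadic scale.

\begin{lemma}\label{stage}
Let $B$ be sufficiently small. There is $r_0>0$ with the following property.
Let $r\in(0,r_0]$, let $\varsigma\le\varsigma'\le\tau_B\wedge1$ be stopping
times, and let $E\in\F_\varsigma$ be an event on which $r/2\le R_t\le2r$ for all
$t\in[\varsigma,\varsigma']$. Then
\[
\EE\bigl[1_E\,(h_{\varsigma'}-h_\varsigma)\bigr]
\le C\,\EE\bigl[1_E\,(r^{1/3}+\varsigma'-\varsigma)\bigr].
\]
\end{lemma}

\begin{proof}
We work on $E$ and at times in $[\varsigma,\varsigma']$, where
$cr\le|\delta|\le Cr$ and $\rho\le Cr$. Put
\[
\kappa=\sqrt r,\qquad G=\frac K\kappa\,\rho^{1+\kappa}-h\rho^\kappa ,
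\]
where $K$ is a large constant. We claim that $\LL G\ge-C$ for a suitable $K$
and all small $r$. In the three cases below, $c$ and $C$ do not depend on $K$.
We use that the map $\zeta\mapsto|\zeta|^\kappa$ has a gradient of norm
$\kappa\rho^{\kappa-1}$ and a Hessian of operator norm at most
$\kappa\rho^{\kappa-2}$. By the product rule,
\begin{equation}\label{prod}
\LL(h\rho^\kappa)\le\rho^\kappa\LL h+C\kappa\bigl(h\rho^{\kappa-1}|\LL\zeta|
+h\rho^{\kappa-2}\|\Sigma\|^2+\rho^{\kappa-1}\|\Sigma\|\bigr).
\end{equation}

\emph{The case $A_+$.} Here $|\LL h|\le C$, and $|\LL\zeta|+\|\Sigma\|\le Cr$ by
\eqref{same}. Using $h\le2\rho/r$ in \eqref{prod} we obtain
\begin{equation}\label{bad}
\LL(h\rho^\kappa)\le C+C\kappa r\rho^{\kappa-1}.
\end{equation}
By (N2), the map $x\mapsto(\phi(x),e_+(x))$ has an injective derivative at
$\xi$. For small $B$ this gives $|\delta|\le C|N|+C|e_+(X)-e_+(X')|$. The
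vectors $V=v_+(X)$ and $V'=v_+(X')$ enclose an acute angle, so
\[
\operatorname{dist}(V-V',\R V)^2=\operatorname{dist}(V',\R V)^2
\ge c\,|e_+(X)-e_+(X')|^2\ge cr^2-CN^2 .
\]
Moreover,
$\det(\Sigma\Sigma^\top)=r^2|V|^2\operatorname{dist}(V-V',\R V)^2$, and the
larger eigenvalue of $\Sigma\Sigma^\top$ is at most $Cr^2$. Hence the smaller
one is at least $cr^2-CN^2$. We insert this into \eqref{rho} and use
$N^2\rho^{\kappa-1}\le|N|\le Cr$ and $r^2/\kappa=\kappa r$. The result is
\[
\frac K\kappa\,\LL\rho^{1+\kappa}\ge cK\kappa r\rho^{\kappa-1}-CK\kappa .
\]
For large $K$ the first term dominates the last term of \eqref{bad}.

\emph{The case $A_-$.} Here $h$ vanishes locally, and \eqref{rho} and
\eqref{same} give $\LL G\ge-CK\kappa$.

\emph{The case $A_0$.} By \eqref{hess} and \eqref{norms} we have
$\LL h\le C/\rho$ and $h\le\rho$. As $\LL\zeta$ and $\Sigma$ are bounded,
\eqref{prod} yields $\LL(h\rho^\kappa)\le C\rho^{\kappa-1}$. By \eqref{opp},
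$\|\Sigma\|\ge c$. Using \eqref{rho} and $\rho\le C\kappa^2$ we get
\[
\frac K\kappa\,\LL\rho^{1+\kappa}\ge K(c-C\kappa)\rho^{\kappa-1}.
\]
So $\LL G\ge0$ if $r_0$ is small and $K$ is large.

This proves the claim, and we fix $K$. By Lemma~\ref{ito},
\[
\EE[1_E(G_{\varsigma'}-G_\varsigma)]\ge-C\,\EE[1_E(\varsigma'-\varsigma)].
\]
Finally, $1-\rho^\kappa\le\kappa\log(1/\rho)$ and $\rho\ge rh/2$ imply
\[
0\le G+h\le\frac{K\rho}\kappa+\kappa h\log\frac2{rh}
\le C\sqrt r\,\log\frac1r\le Cr^{1/3}.
\]
The last two displays prove the lemma.
\end{proof}

From now until the end of this subsection $B$ is fixed as in Lemmas~\ref{sub}
and~\ref{stage}, and constants may depend on its radius.

\begin{prop}\label{prop1}
For every sufficiently small $t_0>0$ there are $\eps_*,r_*,p_*>0$ such that
\[
\PP(|X_{t_0}-X'_{t_0}|>r_*)\ge p_*
\]
for every pair of solutions whose initial values $x,x'$ satisfy
$|x-\xi|<t_0$ and $0<|x-x'|<\eps_*$.
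\end{prop}

\begin{proof}
Put $r_1=t_0^3$ and choose $\eps_*\le t_0$ so small that $R_0<r_1$. Let
$\varsigma$ be the first time at which $R=r_1$, and put
$\tau=t_0\wedge\tau_B\wedge\varsigma$. Since the coefficients are bounded on
$B$, we have $\PP(\tau_B\le t_0)\le Ct_0$ for small $t_0$.

\emph{Step 1: an upper bound for $\EE h_\tau$.} Let $\tau_0=0$ and
\[
\tau_{j+1}=\tau\wedge\inf\{t\ge\tau_j\colon R_t\notin(R_{\tau_j}/2,2R_{\tau_j})\}.
\]
By Lemma~\ref{sub}(i) and continuity, almost surely $\tau_j=\tau$ for all large
$j$. On $\{\tau_j<\tau\}$ the variable $R_{\tau_j}$ takes values in the
countable set $R_0\,2^{\mathbb Z}\cap(0,r_1)$. We apply Lemma~\ref{stage} to the
events $\{\tau_j<\tau,\ R_{\tau_j}=r\}$ and sum over $r$ and $j$. Since $h$ is
bounded, we obtain
\begin{equation}\label{sum}
\EE h_\tau\le h_0+Ct_0+C\,\EE\sum_{j\colon\tau_j<\tau}R_{\tau_j}^{1/3}.
\end{equation}
Let $U_t=e^{C_0t}R_t^{1/6}$ be the submartingale from Lemma~\ref{sub}(ii), and
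assume that $e^{C_0t_0}\le2^{1/12}$. Since $U\ge0$,
\[
\sum_j\EE(U_{\tau_{j+1}}-U_{\tau_j})^2
\le\sum_j\bigl(\EE U_{\tau_{j+1}}^2-\EE U_{\tau_j}^2\bigr)\le Cr_1^{1/3}.
\]
If $\tau_{j+1}<\tau$, then $R$ has doubled or halved between $\tau_j$ and
$\tau_{j+1}$, and hence $|U_{\tau_{j+1}}-U_{\tau_j}|\ge cR_{\tau_j}^{1/6}$. The
sum in \eqref{sum} has only one further term, which is at most $r_1^{1/3}$. As
$h_0\le Ct_0$ and $r_1^{1/3}=t_0$, we conclude that
\begin{equation}\label{small}
\EE h_\tau\le Ct_0 .
\end{equation}

\emph{Step 2: the level $r_1$ is reached.} We have
$Y_{t_0\wedge\tau_B}=M+O(t_0)$ with $M=\int_0^{t_0\wedge\tau_B}V\,dW$. Here
$\EE M=0$, $\EE M^2\ge ct_0$ and $\EE M^4\le Ct_0^2$. By H\"older's inequality,
\[
2\,\EE M^+=\EE|M|\ge(\EE M^2)^{3/2}(\EE M^4)^{-1/2}\ge c\sqrt{t_0}.
\]
On $\{\tau=t_0\}$ we have $M^+\le h_\tau+|N_\tau|+Ct_0\le h_\tau+Ct_0$. So
\eqref{small} and the Cauchy--Schwarz inequality give
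\[
c\sqrt{t_0}\le\EE M^+\le Ct_0+C\sqrt{t_0}\;\PP(\tau<t_0)^{1/2}.
\]
Together with $\PP(\tau_B\le t_0)\le Ct_0$, this yields a constant $c_0>0$ such
that $\PP(\varsigma<t_0\wedge\tau_B)\ge c_0$ for all small $t_0$.

\emph{Step 3: the separation persists.} By Lemma~\ref{sub}(i) there is $r_2>0$,
depending on $r_1$ but not on $x$ and $x'$, such that, given
$\varsigma<t_0\wedge\tau_B$, the process $R$ stays above $r_2$ on
$[\varsigma,t_0\wedge\tau_B]$ with probability at least $1/2$. Hence
\[
\PP(R_{t_0}>r_2,\ \tau_B>t_0)\ge c_0/2-Ct_0\ge c_0/4
\]
for small $t_0$. It remains to recall that $R\le C|\delta|$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}\label{3.4}

Weak solutions exist by Lemma~\ref{limits}. For uniqueness in law we use the
following theorem of Kim and Krylov \cite{KK}. The martingale problem on $\R^d$
is well-posed if the drift is bounded and measurable, and the diffusion matrix
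is bounded, uniformly elliptic, measurable in the first variable and of
vanishing mean oscillation in the others. The last property holds if the matrix
is uniformly continuous in the other variables, uniformly in the first one.

Near a point of $\Theta$ we choose a $C^4$ chart with first coordinate $\phi$.
By (A2) and (N1), the transformed coefficients agree locally with coefficients
of the above type. Near all other points no chart is needed. The localization
principle for martingale problems \cite[Sections 6.6 and 10.1]{SV} now gives
uniqueness in law for every initial value $x$. By \cite[Theorem 3.1]{Cherny},
uniqueness in law implies that the joint law $P_x$ of $(X,W)$ is unique as
well. By Lemma~\ref{limits}, $(\eul_n,W)$ converges in law to $P_{x_0}$.

Let $t_0$ be as in Proposition~\ref{prop1} and let $|x-\xi|<t_0$. Choose
$x_j'\to x$ with $0<|x_j'-x|<\eps_*$. By Lemma~\ref{limits},
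Proposition~\ref{prop1} and the portmanteau theorem, there are $n_j\ge j$ with
\[
\PP\bigl(|\eul^x_{n_j,t_0}-\eul^{x_j'}_{n_j,t_0}|>r_*\bigr)\ge p_*/2 .
\]
A second application of Lemma~\ref{limits} gives a pair of solutions, both
starting at $x$, with $\PP(|X_{t_0}-X'_{t_0}|\ge r_*)\ge p_*/2$. Both $(X,W)$
and $(X',W)$ have the law $P_x$. Consequently,
\begin{equation}\label{notmeas}
\text{if $|x-\xi|<t_0$, then $X_{t_0}$ is not $P_x$-a.s.\ equal to a Borel
function of $W$.}
\end{equation}

Now let $(X,W)$ be a weak solution starting at an arbitrary $x_0$, and suppose
that $X_t=u(W)$ almost surely for some $t>0$ and some Borel map $u$. Choose
$t_0<t$ as above and put $s=t-t_0$. Given $(X,W)$ on $[0,s]$, the conditional
law of $(X_{s+\cdot},W_{s+\cdot}-W_s)$ is almost surely the law of a weak
solution starting at $X_s$, and so it equals $P_{X_s}$. Under this conditional
law, $X_t$ is a Borel function of $W_{s+\cdot}-W_s$. By \eqref{notmeas} we must
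have $\PP(|X_s-\xi|<t_0)=0$. But a diffusion with bounded measurable, uniformly
elliptic coefficients stays in any given tube around a continuous path from its
initial value with positive probability, see \cite[Theorem I.8.5]{Bass}. By
(N1) and localization this applies to $X$, and we have a contradiction.

So $X_t$ is not almost surely equal to a Borel function of $W$. In particular,
there is no strong solution. The random variables of the form $u(W)$ are closed
under convergence in probability, which gives \eqref{lower}. Finally, if
$\eul_{n,t}$ converged in probability, then its limit would have the form
$u(W)$, and $(u(W),W)$ would have the same law as $(X_t,W)$. This is
impossible.\qed

\subsection{The stability estimate}\label{3.5}

We now assume (P1) and (P2), and we use the notation of Subsection~\ref{3.2}
for an arbitrary $\xi\in\Theta$.

\begin{prop}\label{prop2}
There are a ball $B$ centred at $\xi$, a continuous function
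$S\colon\overline B\times\overline B\to[0,\infty)$ that vanishes exactly on the
diagonal, and numbers $t_0,r_0\in(0,1)$ and $K_0>1$ with the following property.
For all $r\in(0,r_0]$ and all pairs of solutions with possibly random initial
values in $B$ such that $S(X_0,X_0')\le r/K_0$,
\[
\PP\bigl(S(X_t,X'_t)=r\text{ for some }t\le t_0\wedge\tau_B\bigr)\le1/2 .
\]
\end{prop}

\begin{proof}
The function $S$ will be chosen separately in the cases (a) and (b) of (P2).
Write $S_t=S(X_t,X_t')$, and let $\tau$ be the minimum of $t_0\wedge\tau_B$ and
the first time at which $S=r$. Put
\[
\eta=K_0^{-1/2}+\sqrt r+\sqrt{t_0}+\sup_B|\phi|,\qquad
I=\EE\int_0^\tau1_{A_0}\,dt .
\]
It suffices to show that $\PP(S_\tau=r)\le C\eta$ for small $r$ and small $B$,
with $C$ independent of $K_0$, $r$, $t_0$ and the radius of $B$.

We start with two estimates that are used in both cases. On $A_\pm$ we have
$|\DD H|=|V+V'|/2\ge c$ and $|\LL H|\le C$. On $A_0$, \eqref{hess} and (P1)
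give
\[
\LL H\ge\frac{|\lambda V+(1-\lambda)V'|^2}{|N|}-C\ge\frac c{|N|}-C .
\]
Hence, uniformly in $\kappa\in(0,1]$,
\begin{equation}\label{Hk}
\LL H^{1+\kappa}\ge
\begin{cases}c\,\kappa H^{\kappa-1}-C&\text{on }A_\pm,\\
c\,|N|^{\kappa-1}-C&\text{on }A_0 .\end{cases}
\end{equation}
Furthermore, for small $B$, \eqref{same} and \eqref{opp} give
$\LL N^2\ge c\,1_{A_0}-C|\delta|^2$. Thus
\begin{equation}\label{I}
I\le C\,\EE N_\tau^2+C\,\EE\int_0^\tau|\delta_t|^2\,dt .
\end{equation}

\smallskip
\emph{Case (a): jumps of rank one.} The vector field $JJ^\top\nabla\phi$ is of
class $C^3$. Near $\xi$ it is transversal to $\Theta$, because its inner product
with $\nabla\phi$ equals $|v_+-v_-|^2$, and on $\Theta$ it spans the range of
$J$. By the flow box theorem there is a $C^3$ map $\psi$ with values in
$\R^{d-1}$ that is constant along this field and for which $(\phi,\psi)$ is a
chart near $\xi$. Then $D\psi\,J=0$ on $\Theta$, and so $D\psi\,\sigma$ is
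Lipschitz continuous on $B$. Put
\[
T=\psi(X)-\psi(X'),\qquad S=|T|+|N|H,
\]
with $T=0$ if $d=1$. We have $|\delta|\le C(|N|+|T|)$ and
$\|\DD T\|\le C|\delta|$. Moreover, $|\LL T|\le C|\delta|$ on $A_\pm$ and
$|\LL T|\le C$ on $A_0$. Let $\kappa=\sqrt r$. Up to time $\tau$, by
\eqref{norms} and \eqref{same},
\begin{equation}\label{apriori}
|T|\le r,\quad |N|H\le r,\quad |N|\le2\kappa,\quad\text{and}\quad
|\LL\zeta|+\|\Sigma\|\le C(|N|+r)\ \text{ on }A_\pm .
\end{equation}

We first bound $I$. On $A_\pm$, \eqref{rho}, \eqref{apriori} and
$\rho\ge rH/2$ give
\[
\LL\rho^{1+\kappa}\le Cr^2\rho^{\kappa-1}+C\kappa
\le C\kappa^2H^{\kappa-1}+C\kappa .
\]
On $A_0$ we have $|\Sigma^\top\nu^\perp|=r|NV-Y(V-V')|/\rho\le Cr$ and
$|N|\le\rho\le4\kappa$, so that \eqref{rho} gives
$\LL\rho^{1+\kappa}\le C\kappa|N|^{\kappa-1}$. By \eqref{Hk} there is thus a
constant $K$ such that in all cases
\[
\LL\bigl(\rho^{1+\kappa}-K\kappa H^{1+\kappa}\bigr)\le C\kappa .
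\]
Since $H$ is a bounded Lipschitz function of $(Y,Y')$, we have
$\EE|H_\tau^{1+\kappa}-H_0^{1+\kappa}|\le C\sqrt{t_0}$. Also,
$\rho_0\le2\sqrt{S_0}+r\le2\kappa\eta$. Lemma~\ref{ito} now yields
$\EE|N_\tau|^{1+\kappa}\le C\kappa\eta$. As
$|N_\tau|^{1-\kappa}\le(2\kappa)^{1-\kappa}\le C\kappa$, we get
$\EE N_\tau^2\le Cr\eta$. With \eqref{I} and $|\delta|^2\le Cr$ we arrive at
\begin{equation}\label{Ia}
I\le Cr\eta .
\end{equation}

Next put $q=\rho H$. By \eqref{apriori}, $|N|H\le q\le|N|H+r|Y|H\le2r$. On
$A_\pm$, the product rule, \eqref{norms} and \eqref{apriori} give
\begin{align*}
\LL q&\le H\bigl(\|\Sigma\|^2/\rho+|\LL\zeta|\bigr)+C\rho+C\|\Sigma\|
\le C(|N|+r),\\
|\DD q|&\ge\rho\,|\DD H|-H\|\Sigma\|\ge c|N|-Cr .
\end{align*}
On $A_0$, \eqref{hess} and \eqref{norms} give $\LL q\le C$. Since
$0\le4r-2q\le4r$, it follows that
\[
\LL(4rq-q^2)=(4r-2q)\LL q-|\DD q|^2\le
\begin{cases}-cN^2+Cr^2&\text{on }A_\pm,\\ Cr&\text{on }A_0.\end{cases}
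\]
Here we have used Young's inequality to absorb the term $Cr|N|$. Furthermore,
$\LL|T|^2\le C(N^2+r^2)$ on $A_\pm$ and $\LL|T|^2\le Cr$ on $A_0$. For a large
constant $K'\ge1$, the process
\[
F=|T|^2+K'(4rq-q^2)\ge|T|^2+2r|N|H
\]
therefore satisfies $\LL F\le Cr^2+Cr1_{A_0}$. We have $F_0\le Cr^2\eta$, and
$F_\tau\ge r^2/4$ if $S_\tau=r$. By \eqref{Ia},
\[
\tfrac14r^2\,\PP(S_\tau=r)\le\EE F_\tau\le Cr^2\eta+CrI\le Cr^2\eta .
\]

\smallskip
\emph{Case (b): constant directions.} Put $S=|\delta|$. Applying
Lemma~\ref{ito} to $H^{1+\kappa}$, using \eqref{Hk} and letting
$\kappa\downarrow0$, we obtain
\begin{equation}\label{legall}
\EE\int_0^\tau1_{A_0}|N_t|^{-1}\,dt<\infty .
\end{equation}
Let $g_\pm=|v_\pm|$ and $\phi_\pm=\phi/g_\pm$. These functions are of class
$C^3$ near $\xi$. The function $\sigma_\pm^\top\nabla\phi_\pm$ is of class $C^2$
and equals the constant $e_\pm$ on $\Theta$. It thus differs from a constant by
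$\phi$ times a $C^1$ function. Hence the process
$\Gamma_\pm=\phi_\pm(X)-\phi_\pm(X')$ satisfies, up to time $\tau$,
\begin{equation}\label{Gam}
|\DD\Gamma_\pm|\le C(|N|+r|Y|),\qquad|\LL\Gamma_\pm|\le Cr
\qquad\text{on }A_\pm .
\end{equation}
Put $\theta_\pm=g_\pm(X)/g_\pm(X')-1$, so that $|\theta_\pm|\le Cr$, and
\[
\widetilde N=N-\theta_+(Y')^++\theta_-(Y')^- .
\]
Then $\widetilde N=g_\pm(X)\Gamma_\pm$ when $\pm Y'>0$. For small $r$,
\begin{equation}\label{Nt}
|\widetilde N|\le C|\delta|,\qquad|N|\le2|\widetilde N|+Cr|Y|,\qquad
\text{and}\quad|N|\le2|\widetilde N|\ \text{ on }A_0 .
\end{equation}
By Tanaka's formula, $\widetilde N$ is the sum of an It\^o process with bounded
coefficients and of $\frac12\int(\theta_--\theta_+)\,dL$, where $L$ is the local
time of $Y'$ at zero, and $\EE L_\tau\le C\sqrt{t_0}$. Let $\LL$ and $\DD$ refer
to the It\^o part. By \eqref{Gam} and \eqref{Nt},
\[
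|\DD\widetilde N|\le C(|\widetilde N|+r|Y|),\qquad|\LL\widetilde N|\le Cr
\qquad\text{on }A_\pm .
\]

For $\eps>0$ let $\rho_\eps$ be the Euclidean norm of
$(\widetilde N,rY^2,\eps)$. The process $rY^2$ has a drift of order $r$ and a
diffusion coefficient of order $r|Y|$. On $A_\pm$ we therefore have
\[
\LL\rho_\eps\le C(\widetilde N^2+r^2Y^2)/\rho_\eps+Cr\le Cr .
\]
The Hessian of $\rho_\eps$ in the variables $(\widetilde N,rY^2)$ is positive
semidefinite. Its diagonal entries are at most $(r^2Y^4+\eps^2)/\rho_\eps^3$
and $1/\rho_\eps$. On $A_0$ we have $|Y|\le|N|\le2\rho_\eps$, and so
\[
\LL\rho_\eps\le C+C\,\frac{r^2Y^4+\eps^2}{\rho_\eps^3}
+C\,\frac{r^2Y^2}{\rho_\eps}\le C+\frac C{|N|}\cdot\frac{\eps^2}{\rho_\eps^2}.
\]
We apply It\^o's formula and let $\eps\downarrow0$. By \eqref{legall} and
dominated convergence, the last term does not contribute. This gives
$\EE|\widetilde N_\tau|\le Cr\eta+CI$, and by \eqref{Nt} the same bound holds
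for $\EE|N_\tau|$. Since $|N_\tau|\le Cr$, \eqref{I} yields
$I\le Cr^2\eta+CrI$. Thus $I\le Cr^2\eta$ for small $r$. Finally,
$\LL|\delta|^2\le Cr^2+C1_{A_0}$, and hence
\[
r^2\,\PP(S_\tau=r)\le\EE|\delta_\tau|^2\le\EE|\delta_0|^2+Cr^2t_0+CI
\le Cr^2\eta .\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{T2} and~\ref{T3} and of
Corollary~\ref{C1}}\label{3.6}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $X,X'$ be a pair of solutions starting at $x_0$, and let
$\vartheta=\inf\{t\ge0\colon X_t\ne X'_t\}$. On $\{\vartheta<\infty\}$ we have
$X_\vartheta=X'_\vartheta$. This point lies in $\Theta$ almost surely, because
the coefficients are locally Lipschitz continuous outside of $\Theta$. Countably
many of the balls from Proposition~\ref{prop2} cover $\Theta$. If
$\PP(\vartheta<\infty)>0$, then for one of them the event
$\{\vartheta<\infty,\ X_\vartheta\in B\}$ has positive probability. We
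condition on this event and shift time by $\vartheta$. It then suffices to show
that a pair with $X_0=X_0'\in B$ coincides up to $\tau_B\wedge1$, since this
contradicts the definition of $\vartheta$.

Fix $r\le r_0$ and $n\in\N$. For $i=0,\dots,n$ let $\varsigma_i$ be the first
time before $\tau_B$ at which $S=rK_0^{i-n}$, with $\varsigma_i=\infty$ if
there is no such time. For $i\ge1$ let
\[
E_i=\{\varsigma_i<\infty,\ \varsigma_i-\varsigma_{i-1}\le t_0\}
\in\F_{\varsigma_i}.
\]
Proposition~\ref{prop2}, applied to the pair shifted by $\varsigma_{i-1}$ and
conditioned on an arbitrary event from $\F_{\varsigma_{i-1}}$, shows that
$\PP(E_i\,|\,\F_{\varsigma_{i-1}})\le1/2$. Therefore
\[
\EE\bigl[2^{1_{E_1}+\dots+1_{E_n}}\bigr]\le(3/2)^n .
\]
If $\varsigma_n\le1$, then all but at most $1/t_0$ of the events $E_i$ occur.
Hence $\PP(\varsigma_n\le1)\le2^{1/t_0}(3/4)^n$. The time $\varsigma_n$ does not
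depend on $n$, so this probability is zero. As $r$ is arbitrary, $S$ vanishes up
to $\tau_B\wedge1$. This proves pathwise uniqueness.

By Lemma~\ref{limits} and pathwise uniqueness, any two subsequences of
$(\eul_n)$ have further subsequences that converge jointly in law to a limit
supported on the diagonal. By \cite[Lemma 1.1]{GK}, this is equivalent to the
convergence of $\eul_n$ in probability in $C([0,\infty);\R^d)$. The limit is
adapted to the augmented filtration of $W$, and by Lemma~\ref{limits} it solves
\eqref{sde}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
If (iii) holds, then Theorem~\ref{T2} gives (i) and (ii). Suppose that (iii)
fails. By (P1), $J$ does not vanish on $\Theta$, so $J$ has rank two at some
point of $\Theta$. Moreover, one of $e_\pm$ is not constant on $\Theta$. Since
$\Theta$ is a connected analytic curve, $\det(JJ^\top)$ and the tangential
derivative of this $e_\pm$ vanish only on discrete subsets of $\Theta$. Thus
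(N2) holds, and (i) and (ii) fail by Theorem~\ref{T1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Here $v_\pm=s_\pm\nabla\phi$, so (A4), (N1) and (P1) hold, and
$J=(s_+-s_-)I_d$ has rank $d$ on $\Theta$. Both $e_+$ and $e_-$ equal the unit
normal of $\Theta$, whose tangential derivative is, up to sign, the shape
operator. If the shape operator vanishes identically, then (P2)(b) holds. If it
is invertible at some point, then (N2) holds. On a compact $\Theta$ it is
invertible at every point of maximal distance from the origin. For $d=2$ the
two cases are exhaustive.
\end{proof}

Equation \eqref{ball} is the special case $\phi(x)=|x|^2-1$, $\mu=0$, $s_+=2$
and $s_-=1$ of Corollary~\ref{C1}.

\begin{thebibliography}{99}

\bibitem{Barlow} M.~T. Barlow, One-dimensional stochastic differential
equations with no strong solution, \emph{J. London Math. Soc. (2)} 26 (1982),
335--347.

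\bibitem{Bass} R.~F. Bass, \emph{Diffusions and Elliptic Operators}, Springer,
1998.

\bibitem{BK} S.~E. Boutiah and D. Kinzebulatov, Strong solutions of SDEs with
critical discontinuities in diffusion coefficients, arXiv:2608.28528 (2026).

\bibitem{Cherny} A.~S. Cherny, On the uniqueness in law and the pathwise
uniqueness for stochastic differential equations, \emph{Theory Probab. Appl.}
46 (2002), 406--419.

\bibitem{DGL} K. Dareiotis, M. Gerencs\'er and K. L\^e, Quantifying a
convergence theorem of Gy\"ongy and Krylov, \emph{Ann. Appl. Probab.} 33
(2023), 2291--2323.

\bibitem{FIKP} E.~R. Fernholz, T. Ichiba, I. Karatzas and V. Prokaj, Planar
diffusions with rank-based characteristics and perturbed Tanaka equations,
\emph{Probab. Theory Related Fields} 156 (2013), 343--374.

\bibitem{GK} I. Gy\"ongy and N. Krylov, Existence of strong solutions for
It\^o's stochastic equations via approximations, \emph{Probab. Theory Related
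Fields} 105 (1996), 143--158.

\bibitem{IKS} T. Ichiba, I. Karatzas and M. Shkolnikov, Strong solutions of
stochastic equations with rank-based coefficients, \emph{Probab. Theory Related
Fields} 156 (2013), 229--248.

\bibitem{JMGY} A. Jentzen, T. M\"uller-Gronbach and L. Yaroslavtseva, On
stochastic differential equations with arbitrary slow convergence rates for
strong approximation, \emph{Commun. Math. Sci.} 14 (2016), 1477--1500.

\bibitem{KK} D. Kim and N.~V. Krylov, Elliptic differential equations with
coefficients measurable with respect to one variable and VMO with respect to
the others, \emph{SIAM J. Math. Anal.} 39 (2007), 489--506.

\bibitem{Krylov} N.~V. Krylov, On strong solutions of It\^o's equations with
$\sigma\in W^1_d$ and $b\in L_d$, \emph{Ann. Probab.} 49 (2021), 3142--3167.

\bibitem{LeGall} J.-F. Le Gall, Applications du temps local aux \'equations
diff\'erentielles stochastiques unidimensionnelles, in \emph{S\'eminaire de
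Probabilit\'es XVII}, Lecture Notes in Math. 986, Springer, 1983, 15--31.

\bibitem{LS} G. Leobacher and M. Sz\"olgyenyi, A strong order 1/2 method for
multidimensional SDEs with discontinuous drift, \emph{Ann. Appl. Probab.} 27
(2017), 2383--2418.

\bibitem{MGSY} T. M\"uller-Gronbach, S. Sabanis and L. Yaroslavtseva,
Existence, uniqueness and approximation of solutions of SDEs with superlinear
coefficients in the presence of discontinuities of the drift coefficient,
arXiv preprint (2022).

\bibitem{MGY} T. M\"uller-Gronbach and L. Yaroslavtseva, On the complexity of
strong approximation of stochastic differential equations with a non-Lipschitz
drift coefficient, arXiv:2403.00637 (2024).

\bibitem{Nakao} S. Nakao, On the pathwise uniqueness of solutions of
one-dimensional stochastic differential equations, \emph{Osaka J. Math.} 9
(1972), 513--518.

\bibitem{NT} H.-L. Ngo and D. Taguchi, Strong convergence for the
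Euler--Maruyama approximation of stochastic differential equations with
discontinuous coefficients, \emph{Statist. Probab. Lett.} 125 (2017), 55--63.

\bibitem{Prokaj} V. Prokaj, The solution of the perturbed Tanaka-equation is
pathwise unique, \emph{Ann. Probab.} 41 (2013), 2376--2400.

\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan, \emph{Multidimensional
Diffusion Processes}, Springer, 1979.

\bibitem{VW} S.~R.~S. Varadhan and R.~J. Williams, Brownian motion in a wedge
with oblique reflection, \emph{Comm. Pure Appl. Math.} 38 (1985), 405--443.

\bibitem{Ver} A.~Yu. Veretennikov, On strong solutions and explicit formulas
for solutions of stochastic integral equations, \emph{Math. USSR Sb.} 39
(1981), 387--403.

\end{thebibliography}

\end{document}
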